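\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Hs}{{\dot H^{-\sigma}_x}}

\begin{document}

\title{Small data solutions to KP equations with general dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence, sharp decay and scattering for small, localized solutions to KP-I and KP-II type equations whose dispersion relation has no inflection points. The result covers the fractional KP equations of every order $-1<\alpha<4$, $\alpha\neq0$, and the KP versions of the Benjamin-Ono, intermediate long wave and Whitham equations.
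\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Kadomtsev-Petviashvili (KP) type equations
\begin{equation}\label{kp}
\begin{cases}
\partial_tu-i\omega(D_x)u+\partial_x^{-1}\partial_y^2u+uu_x=0\\
u(0,x,y)=u_0(x,y),
\end{cases}
\end{equation}
for a real function $u$ on $\R_t\times\R^2_{x,y}$. Here $D_x=-i\partial_x$, and $\omega$ is real and odd. The substitution $u(x)\to-u(-x)$ exchanges the sign of $\omega$ with that of the transverse term, so \eqref{kp} contains both KP-II ($\omega=\xi^3$) and KP-I ($\omega=-\xi^3$). The derivation of the transverse term in \cite{KP} does not depend on the longitudinal dispersion, and other wave problems lead to the symbols
\begin{align}
\pm\omega&=\xi|\xi|^\alpha &&\text{(fractional KP)},\label{fkp}\\
\pm\omega&=\xi^2\coth\xi-\xi &&\text{(KP-ILW)},\label{ilw}\\
\pm\omega&=\xi\big((1+\beta\xi^2)\,\xi^{-1}\tanh\xi\big)^{\frac12} &&\text{(Whitham-KP, with surface tension $\beta\geq0$)}.\label{whitham}
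\end{align}
The case $\alpha=1$ of \eqref{fkp} is the KP-Benjamin-Ono equation (KP-BO) for internal waves \cite{AS}. We refer to \cite{LPS} for an account of these models.

The classical KP-II and KP-I equations are globally well-posed \cite{Bourgain,IKT}. So are fractional KP-II for $\frac43<\alpha\leq6$ \cite{Hadac} and fractional KP-I for $\frac52<\alpha<4$ \cite{SS}. These results rest on conservation laws. Linares, Pilod and Saut \cite{LPS} proved local well-posedness for $0<\alpha\leq2$. They also showed that for $\alpha<\frac43$, where the $L^2$ norm is supercritical, the problem is quasilinear for both signs. Without dispersion, the analysis of Manakov and Santini \cite{MS} indicates that small localized waves break.

We ask whether an arbitrarily weak dispersion prevents this breaking, and how the solutions then behave for large times. We assume that $\omega$ is continuous on $\R$, smooth away from the origin, and satisfies:
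\begin{itemize}
\item[(H1)] $\omega''(\xi)\neq0$ and $|\xi^j\omega^{(j+2)}(\xi)|\lesssim_j|\omega''(\xi)|$ for all $\xi>0$ and $j\geq1$.
\item[(H2)] $|\omega''(\xi)|\approx\xi^{\alpha-1}$ for $0<\xi\leq1$, where $-1<\alpha<4$.
\end{itemize}
The order of $\omega$ at high frequency is not restricted. As we check in Section~\ref{s:examples}, these conditions hold for \eqref{fkp} with $-1<\alpha<4$, $\alpha\neq0$, for \eqref{ilw}, and for \eqref{whitham} with $\beta=0$ or $\beta>\frac13$.

In general \eqref{kp} has no scaling symmetry. Besides translations, it retains the following ones:
\begin{enumerate}
\item \textit{Reversal:} $u(t,x,y)\to u(-t,-x,y)$.
\item \textit{Galilean symmetry:} $u(t,x,y)\to u(t,x+cy-c^2t,y-2ct)$ for $c\in\R$.
\end{enumerate}
We write the linear operator and its propagator as
\[
\cL:=\partial_t-ip(D),\qquad S(t):=e^{itp(D)},\qquad p(\xi,\eta):=\omega(\xi)-\xi^{-1}\eta^2.
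\]
Conjugating $y$ and $R:=x\partial_x+y\partial_y$ by $S(t)$ gives two operators which commute with $\cL$,
\[
J:=y-2t\partial_x^{-1}\partial_y,\qquad
\Lambda:=R+t\omega'(D_x)\partial_x-t\partial_x^{-1}\partial_y^2 .
\]
The vector field $G:=\partial_xJ=y\partial_x-2t\partial_y$ generates the Galilean symmetry.

We fix an exponent $\sigma$ with
\begin{equation}\label{sigma}
\max\Big\{0,\frac{2\alpha-5}3\Big\}<\sigma<\min\{1,1+\alpha\},
\end{equation}
and set $\|f\|_{\Hs}=\||D_x|^{-\sigma}f\|_{L^2(\R^2)}$. For a large integer $N$, the space $X\subset L^2$ is defined by the norm
\[
\|f\|_X=\|f\|_{\Hs}+\|\partial_x^Nf\|_{L^2}+\|y^2\partial_xf\|_{L^2}+\|Rf\|_{\Hs}.
\]
It contains every Schwartz function with zero mean in $x$. If $\alpha<\frac{13}4$ we may take $\sigma<\frac12$, and then $X$ contains all Schwartz functions. This applies to KP-BO, KP-ILW and the Whitham-KP equations above. Solutions to \eqref{kp} are understood in the Duhamel sense.

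\begin{theorem}\label{t:main}
Assume \textup{(H1)}, \textup{(H2)} and \eqref{sigma}. There exist $N$ and $\epsilon_0,\delta>0$, depending only on $\omega$ and $\sigma$, so that for real initial data with
\[
\|u_0\|_X\leq\epsilon\leq\epsilon_0
\]
the equation \eqref{kp} has a global solution, unique in the class $u\in C(\R;L^2)$, $u_x\in L^1_{loc}(\R;L^\infty)$. It obeys the energy bound
\begin{equation}\label{main-energy}
\|S(-t)u(t)\|_X\lesssim\epsilon\langle t\rangle^{C\epsilon}
\end{equation}
and the decay bound
\begin{equation}\label{main-decay}
\|u_x(t)\|_{L^\infty}\lesssim\epsilon|t|^{-\frac12}\langle t\rangle^{-\frac12}.
\end{equation}
There are $u_\pm\in L^2$ with $\|u_\pm\|_{L^2}=\|u_0\|_{L^2}$ such that, for $\pm t\geq1$,
\begin{equation}\label{main-scatter}
\|u(t)-S(t)u_\pm\|_{L^2}+|t|\,\|\partial_x(u(t)-S(t)u_\pm)\|_{L^\infty}\lesssim\epsilon|t|^{-\delta}.
\end{equation}
If in addition $u_0\in H^s(\R^2)$ for an integer $s\geq3$, then $u\in L^\infty_{loc}(\R;H^s(\R^2))$.
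\end{theorem}

To our knowledge, small data global regularity was open for KP-BO, KP-ILW, Whitham-KP, and all the fractional equations with $\alpha<\frac43$. Scattering also appears to be new for every fractional equation in our range with $\alpha\neq2$.

For KP-II, small data scattering in the critical space is due to Hadac, Herr and Koch \cite{HHK}. Their method uses the absence of three wave resonances, and was extended by Perry and Schuetz \cite{PS} to $\omega=c\xi^3+\xi^5$ with $c>0$. For cubic dispersion and small localized data, decay and asymptotics were proved by Hayashi and Naumkin \cite{HN} and, for KP-I in a Galilean invariant space, by Harrop-Griffiths, Ifrim and Tataru \cite{HIT}. Inverse scattering gives finer asymptotics for KP-I \cite{DLP} and large data scattering for KP-II \cite{Chen}.

The rate $|t|^{-1}$ in \eqref{main-decay} is attained by every nonzero solution, see Section~\ref{s:scatter}. The threshold $\alpha=4$ is already visible in the linear flow. Since $\det\nabla^2p=-2\omega''/\xi$, for data with nonzero integral the $x$-frequencies of size $\lambda\ll1$ eventually contribute $t^{-1}\lambda^{2-\frac\alpha2}$ to $u_x$. We make no claim for $\alpha\geq4$, or for symbols with inflection points such as \eqref{whitham} with $0<\beta<\frac13$.

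The main difficulty is that $t^{-1}$ decay is borderline for a quadratic nonlinearity. Moreover, the nonlinearity cannot in general be removed by a normal form transformation \cite{Shatah}. Indeed, with $k_j=(\xi_j,\eta_j)$ we have $p(k_1+k_2)-p(k_1)-p(k_2)=\Phi+\Theta$, where
\begin{equation}\label{resonance}
\Phi=\omega(\xi_1+\xi_2)-\omega(\xi_1)-\omega(\xi_2),\qquad
\Theta=\frac{(\xi_1\eta_2-\xi_2\eta_1)^2}{\xi_1\xi_2(\xi_1+\xi_2)},
\end{equation}
and the two terms can cancel if $\omega$ is concave on $(0,\infty)$. We will only divide by $\Phi$, which does not vanish by (H1). The term $\Theta$ acts as a null form, controlled by $\partial_xJ^2u$.

A second difficulty is that $\Lambda$ is not related to any symmetry, so commuting it with the nonlinearity produces quadratic terms with a factor of $t$. We cancel these by a bilinear correction to $\Lambda u$. The correction has to be modified at low output frequencies, where $\Theta$ is singular. It also creates cubic terms, which need care because $u$ itself may decay more slowly than $t^{-1}$. We show that the worst of them cancel.

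From \cite{HIT} we use the operators $\partial_xJ^2$ and $\Lambda$, the $L^4$ estimate for $Gu$, the null structure of $\Theta$, the short time correction $tuu_x$, and the idea of a Sobolev inequality in the parabolic coordinate $x+\frac{y^2}{4t}$. All of these appear there for cubic $\omega$. Normal form corrections to vector fields in the absence of scaling were used in one dimension by Ifrim and Tataru \cite{IT} and by Ifrim and Saut \cite{IS}, and are closely related to the space-time resonance method \cite{GMS}. We prove everything in the form needed here.

The proof is a bootstrap argument for a frequency weighted version of \eqref{main-decay}. After collecting bilinear estimates in Section~\ref{s:bilinear}, we proceed as follows:
\begin{itemize}
\item Energy estimates: the profile $f=S(-t)u$ grows at most like $t^{C\epsilon}$ in $X$.
\item Klainerman-Sobolev estimates: free waves decay like $t^{-1}$, with a bound that contains a positive power of the $L^2$ norm.
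\item Uniform decay: the increments of $f$ on dyadic time intervals decay in $L^2$ at a fixed polynomial rate. This outweighs the growth in $X$ and closes the bootstrap.
\item Scattering, which follows from the same bound on the increments.
\end{itemize}

\section{Bilinear estimates}\label{s:bilinear}

Implicit constants depend only on $\omega$ and $\sigma$. By (H1), $|\omega''|$ varies by a bounded factor on dyadic intervals, and there is an integer $M\geq2$ with
\begin{equation}\label{M}
\xi^{-M}\lesssim|\omega''(\xi)|\lesssim\xi^{M-2},\qquad\xi\geq1.
\end{equation}
We set
\[
N=12M+18,\qquad \kappa=\tfrac18\min\{1,5+3\sigma-2\alpha\}>0.
\]
For $\lambda\in2^\Z$, let $u_\lambda=P_\lambda u$ be the Littlewood-Paley projection in the $x$ variable. Our pointwise norm is
\[
\|u\|_Y=\sup_\lambda\frac{\lambda\|u_\lambda\|_{L^\infty}}{d_\lambda},\qquad d_\lambda=\min\{\lambda^\kappa,\lambda^{-M-1}\}.
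\]
For $u\in L^2$ it controls $\|u_x\|_{L^\infty}$.

We denote by $T_m$ the bilinear Fourier multiplier in $x$ with symbol $m(\xi_1,\xi_2)$, normalized by $T_1(f,g)=fg$. We set $\xi_0=-\xi_1-\xi_2$, and write $\xi_{\min},\xi_{\max}$ for the smallest and largest of $|\xi_0|,|\xi_1|,|\xi_2|$. We regard $m$ as a function on the plane $\xi_0+\xi_1+\xi_2=0$, with tangent derivatives $\partial_{ij}=\partial_{\xi_i}-\partial_{\xi_j}$. Given a positive function $h$, we say that $m\in\cM(h)$ if $m$ is smooth where $\xi_0\xi_1\xi_2\neq0$ and
\[
|\partial_{i_1j_1}\cdots\partial_{i_lj_l}m|\lesssim_l h\prod_{r=1}^l\big(|\xi_{i_r}|^{-1}+|\xi_{j_r}|^{-1}\big),\qquad l\geq0.
\]
In the region $\xi_1,\xi_2>0$, with coordinates $(\xi_1,\xi_2)$, this says that $|(\xi_1\partial_1)^j(\xi_2\partial_2)^km|\lesssim h$. We have $\cM(h_1)\cM(h_2)\subset\cM(h_1h_2)$, and a Mikhlin symbol in any one $\xi_j$ belongs to $\cM(1)$.

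\begin{lemma}\label{l:mult}
Let $m\in\cM(h)$, with $h\leq H$ where $|\xi_0|\approx\nu$, $|\xi_1|\approx\mu$, $|\xi_2|\approx\lambda$. Then
\begin{equation}\label{holder}
\|P_\nu T_m(f_\mu,g_\lambda)\|_{L^{r_0}}\lesssim H\|f_\mu\|_{L^{r_1}}\|g_\lambda\|_{L^{r_2}},\qquad \tfrac1{r_0}=\tfrac1{r_1}+\tfrac1{r_2}\leq1.
\end{equation}
If $m\in\cM(1)$, then also
\begin{equation}\label{l2y}
\|T_m(f,u_x)\|_{L^2}\lesssim\|f\|_{L^2}\|u\|_Y.
\end{equation}
\end{lemma}

\begin{proof}
Localize $m$ to the given frequencies, and take as coordinates the two variables with the smallest dyadic sizes. The result is $H$ times a bump function adapted to a rectangle. Its kernel has $L^1$ norm $O(H)$, which gives \eqref{holder}.

For \eqref{l2y} it suffices to show that $\|T_m(f,g_\lambda)\|_{L^2}\lesssim\|f\|_{L^2}\|g_\lambda\|_{L^\infty}$. Localize $m$ to $|\xi_2|\approx\lambda$. A cutoff in $\xi_1/\lambda$ splits it into a part where $|\xi_0|\gtrsim\lambda$ and a part where $|\xi_1|\gtrsim\lambda$. We freeze $\xi_1$ in the first part and $\xi_0$ in the second. Each part is then a bump function of $\xi_2$ on the scale $\lambda$, uniformly in the frozen variable $\xi_j$. Hence it equals
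\[
\int e^{is\xi_2}k(s,\xi_j)\,ds,\qquad |k(s,\xi_j)|\lesssim\lambda\langle\lambda s\rangle^{-2}.
\]
For fixed $s$, the corresponding operator is multiplication by a translate of $g_\lambda$, preceded or followed by a Fourier multiplier. We conclude by Plancherel's theorem.
\end{proof}

Let $\psi$ be an even bump function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $L\geq1$ we define
\[
\pi_L(\xi)=\psi(\xi/L)-\psi(2L\xi),\qquad a_L=\pi_L(\xi_0)\pi_L(\xi_1)\pi_L(\xi_2).
\]
Then $a_L\in\cM(1)$ uniformly in $L$, and $a_L=1$ when $L^{-1}\leq\xi_{\min}\leq\xi_{\max}\leq L$.

\begin{lemma}
We have
\begin{align}
\|\partial_xT_m(u,u)\|_{\Hs}&\lesssim\|u\|_Y\|u\|_{\Hs},&& m\in\cM(\langle\xi_{\max}\rangle^M),\label{quad}\\
\|\partial_xT_{(1-a_L)m}(u,u)\|_{L^2}&\lesssim L^{-\frac\sigma2}\|u\|_Y\|u\|_{\Hs},&& m\in\cM(1).\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu\leq\lambda$ be the input frequencies and $\nu\lesssim\lambda$ the output frequency. We apply \eqref{holder} with $u_\mu$ in $L^2$ and $u_\lambda$ in $L^\infty$. Since $0<\sigma<1$, the bound \eqref{quad} follows from
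\[
\sum_{\mu,\nu\lesssim\lambda}\nu^{1-\sigma}\langle\lambda\rangle^M\mu^\sigma\lambda^{-1}d_\lambda\lesssim\sum_\lambda\langle\lambda\rangle^Md_\lambda\lesssim1.
\]
For \eqref{tail} the summand is
\[
\nu\mu^\sigma\lambda^{-1}d_\lambda\lesssim s_{\nu\mu\lambda}:=(\nu/\lambda)^\sigma(\mu/\lambda)^\sigma\min\{\lambda,\lambda^{-1}\}^\sigma.
\]
It is present only if one of the three frequencies is $\lesssim L^{-1}$ or $\gtrsim L$, and then $s_{\nu\mu\lambda}\lesssim L^{-\sigma}$. Since $\sum s_{\nu\mu\lambda}^{1/2}\lesssim1$, we obtain \eqref{tail}.
\end{proof}

Next we consider $\Phi$ from \eqref{resonance}, together with
\[
\Psi=(\xi_1\partial_1+\xi_2\partial_2)\Phi,\qquad\theta(\xi)=|\xi|^\sigma\langle\xi\rangle^{-\sigma}.
\]

\begin{lemma}\label{l:phi}
We have $\Phi,\Psi\in\cM(|\Phi|)$ and $\Phi^{-1}\in\cM(|\Phi|^{-1})$. Further,
\begin{equation}\label{phi-size}
\xi_{\min}\xi_{\max}|\omega''(\xi_{\max})|\lesssim|\Phi|\lesssim\theta(\xi_{\min})\langle\xi_{\max}\rangle^M.
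\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi=-\sum_j\omega(\xi_j)$ is odd and symmetric in $\xi_0,\xi_1,\xi_2$, and so is $\Psi$. Thus we may assume that $\xi_1,\xi_2>0$. As $\omega(0)=0$,
\[
\Phi=\xi_1\xi_2\int_0^1\!\!\int_0^1\omega''(s_1\xi_1+s_2\xi_2)\,ds_1ds_2.
\]
The integrand has a fixed sign, and by (H1) it dominates all of its $\xi_1\partial_1$ and $\xi_2\partial_2$ derivatives. This gives the symbol bounds. Restricting to $s_1,s_2\geq\frac12$ gives the lower bound in \eqref{phi-size}. Since $\sigma<1+\alpha$, we have $|\omega''(r)|\lesssim r^{\sigma-2}\langle r\rangle^{M-\sigma}$ for all $r>0$. Integrating yields $|\Phi|\lesssim\xi_{\min}^\sigma\langle\xi_{\max}\rangle^{M-\sigma}$, and the upper bound follows.
\end{proof}

Finally we record the null structure of $\Theta$. We keep the notation $T_m$ for symbols which also depend on $\eta_1,\eta_2$.

\begin{lemma}
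Let $m(\xi_1,\xi_2)$ be symmetric and $V=\partial_xJ^2u$. Then, for $t\neq0$,
\begin{equation}\label{null}
it\,\partial_xT_{m\Theta}(u,u)=\frac1{2t}\big(T_m(V,u_x)-T_m(Gu,Gu)\big)+\frac12\partial_xT_m(u,u).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square in $\Theta$ gives $i\partial_xT_\Theta(u,u)=2(u_x\partial_x^{-1}u_{yy}-u_y^2)$. On the other hand, $V=y^2u_x-4tyu_y-2tu+4t^2\partial_x^{-1}u_{yy}$, so
\[
Vu_x-(Gu)^2=4t^2(u_x\partial_x^{-1}u_{yy}-u_y^2)-2tuu_x.
\]
This proves \eqref{null} for $m=1$. All the operators involved commute with translations in $x$. The general case therefore follows by polarizing and multiplying by $m$ on the $x$-Fourier side.
\end{proof}

\section{Energy estimates}

To justify all computations we work with the truncated equation
\begin{equation}\label{trunc}
\cL u+\tfrac12\partial_xT_a(u,u)=0,\qquad a=a_n,
\end{equation}
and prove bounds which are uniform in $n\geq1$. Here $T_a(f,g)=\Pi(\Pi f\,\Pi g)$ with $\Pi=\pi_n(D_x)$.

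Let $\cS_0$ be the space of real Schwartz functions whose $x$-frequencies lie in a compact subset of $\R\setminus\{0\}$. It is dense in the real space $X$. To see this, cut off successively in $y$, $\eta$ and $\xi$, and then multiply by a slowly varying Schwartz function of $x$ with compactly supported Fourier transform. At each step the commutators with $R$ and $y^2\partial_x$ tend to zero strongly.

For data in $\cS_0$, the $x$-frequencies in \eqref{trunc} stay in a fixed compact subset of $\R\setminus\{0\}$. There $p$ is smooth with polynomial growth, and the nonlinearity loses no derivatives. Picard iteration and the usual persistence of regularity and weights give a local solution which is smooth in time with values in $\cS_0$. It conserves the $L^2$ norm, and continues as long as $\int\|\Pi u\|_{L^\infty}dt$ is finite.

For such a solution we set $f=S(-t)u$, $V=\partial_xJ^2u$, and
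\[
A=\|u\|_Y,\qquad
E=\|f\|_X=\|u\|_{\Hs}+\|\partial_x^Nu\|_{L^2}+\|V\|_{L^2}+\|\Lambda u\|_{\Hs}.
\]
Our bootstrap assumption is
\begin{equation}\label{boot}
A(t)\leq K\epsilon\,t^{-\frac12}\langle t\rangle^{-\frac12},\qquad0<t\leq t_*,
\end{equation}
where $K$ is a large constant and $K\epsilon\leq1$. In particular $tA\leq1$. No implicit constant below depends on $K$, $n$ or $t_*$.

\begin{proposition}\label{p:energy}
Let $u$ solve \eqref{trunc} in $[0,t_*]$, with $u(0)\in\cS_0$ and $\|u(0)\|_X\leq\epsilon$. If \eqref{boot} holds, then
\begin{equation}\label{energy}
E(t)\lesssim\epsilon\langle t\rangle^{C_0K\epsilon},\qquad0\leq t\leq t_*,
\end{equation}
with $C_0$ depending only on $\omega$ and $\sigma$.
\end{proposition}

\begin{proof}
\textbf{A. The unweighted norms.} We claim that for real $w$
\begin{equation}\label{lin}
\big|\langle\partial_xT_a(u,w),w\rangle_{\Hs}\big|\lesssim A\|w\|_{\Hs}^2.
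\end{equation}
Set $\tilde w=|D_x|^{-\sigma}w$ and symmetrize in the two copies of $\tilde w$. The inner product becomes $\int\tilde w\,T_{am}(\tilde w,u_x)\,dxdy$, where
\[
m=-\frac1{2\xi_2}\Big(\xi_0\Big|\frac{\xi_1}{\xi_0}\Big|^\sigma+\xi_1\Big|\frac{\xi_0}{\xi_1}\Big|^\sigma\Big).
\]
This symbol is homogeneous of degree zero. It is smooth across $\xi_2=0$, where the bracket vanishes. Near $\xi_1=0$ it is a combination of $|\xi_1/\xi_0|^\sigma$ and $\operatorname{sgn}(\xi_1)|\xi_1/\xi_0|^{1-\sigma}$ with smooth coefficients, and similarly near $\xi_0=0$. Thus $m\in\cM(1)$, and \eqref{lin} follows from \eqref{l2y}.

Taking $w=u$ gives $\frac d{dt}\|u\|_{\Hs}\lesssim AE$. Integration by parts and the Gagliardo-Nirenberg inequality in $x$, applied to $\Pi u$ for fixed $y$, give
\[
\frac d{dt}\|\partial_x^Nu\|_{L^2}\lesssim\|\Pi u_x\|_{L^\infty}\|\partial_x^Nu\|_{L^2}\lesssim AE.
\]

\medskip

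\textbf{B. The bound for $V$.} The vector field $G$ is divergence free, it commutes with $P_\lambda$, and $G^2u=V_x$. Integrating by parts in $\int(Gu_\lambda)^4$ we get
\[
\|Gu_\lambda\|_{L^4}^2\leq3\|u_\lambda\|_{L^\infty}\|G^2u_\lambda\|_{L^2}\lesssim d_\lambda A\|V\|_{L^2},
\]
and therefore
\begin{equation}\label{l4}
\sum_\lambda\|Gu_\lambda\|_{L^4}\lesssim(AE)^{\frac12}.
\end{equation}
Applying $\partial_x^{-1}G^2$ to \eqref{trunc} gives
\[
\cL V=-T_a(u,V_x)-T_a(Gu,Gu).
\]
We pair with $V$, integrate by parts in the first term and use \eqref{l4} in the second. This yields $\frac d{dt}\|V\|_{L^2}\lesssim AE$.

\medskip

\textbf{C. The correction to $\Lambda u$.} We have $\Lambda=R+itq(D)$ with $q=\xi\omega'(\xi)-\xi^{-1}\eta^2$, and
\[
q(k_1+k_2)-q(k_1)-q(k_2)=\Psi+\Theta.
\]
With $\dot a=(\xi_1\partial_1+\xi_2\partial_2)a\in\cM(1)$, we also have
\[
R\partial_xT_a(u,u)=2\partial_xT_a(u,Ru)-\partial_xT_{a+\dot a}(u,u).
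\]
Hence
\begin{equation}\label{Lambda-eq}
\cL\Lambda u+\partial_xT_a(u,\Lambda u)=\frac12\partial_xT_{a+\dot a}(u,u)-\frac{it}2\partial_xT_{a(\Psi+\Theta)}(u,u).
\end{equation}
On the other hand, for any symmetric symbol $m(t,\xi_1,\xi_2)$,
\begin{equation}\label{nf}
\cL\,\partial_xT_m(u,u)=\partial_xT_{\partial_tm-im(\Phi+\Theta)}(u,u)-\partial_xT_m(\partial_xT_a(u,u),u).
\end{equation}
So if we subtract $\frac t2\partial_xT_m(u,u)$ from $\Lambda u$, then $m=a$ removes $\Theta$ from \eqref{Lambda-eq}, while $m=a\Psi/\Phi$ removes $\Psi$. We make the first choice for short times and low output frequencies, and the second one elsewhere.

Precisely, let $\chi_0$ be smooth, with $\chi_0=0$ on $[0,1]$ and $\chi_0=1$ on $[2,\infty)$. Define
\[
\chi=\chi_0(t\theta(\xi_0)),\qquad b=\frac\Psi\Phi-1,\qquad c=a(1+\chi b),\qquad w=\Lambda u-\frac t2\partial_xT_c(u,u).
\]
By Lemma~\ref{l:phi}, the symbols $b$, $c$ and $t\partial_tc$ belong to $\cM(1)$ uniformly in $t$. They are real and even, so $w$ is real. By \eqref{quad} and $tA\leq1$,
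\begin{equation}\label{equiv}
\|w-\Lambda u\|_{\Hs}\lesssim\|u\|_{\Hs}.
\end{equation}
We combine \eqref{Lambda-eq} with \eqref{nf}, and apply \eqref{null} to the remaining term $\frac{it}2\partial_xT_{(c-a)\Theta}(u,u)$. Since $c\Phi-a\Psi=a(1-\chi)(\Phi-\Psi)$, the result is
\begin{equation}\label{w-eq}
\cL w+\partial_xT_a(u,w)=F_1+F_2+F_3,
\end{equation}
where
\begin{align*}
F_1&=\partial_xT_{m_1}(u,u),\qquad m_1=\frac{\dot a}2-\frac{c-a}4-\frac t2\partial_tc+\frac{it}2a(1-\chi)(\Phi-\Psi),\\
F_2&=\frac1{4t}\chi_0(t\theta(D_x))\big(T_{ab}(V,u_x)-T_{ab}(Gu,Gu)\big),\\
F_3&=\frac t2\partial_x\mathcal C,\qquad\mathcal C=T_c(\partial_xT_a(u,u),u)-T_a(\partial_xT_c(u,u),u).
\end{align*}
We claim that
\begin{equation}\label{sources}
\|F_j\|_{\Hs}\lesssim AE,\qquad j=1,2,3.
\end{equation}

\medskip

\textbf{C1. The quadratic terms.} We have $t(1-\chi)\in\cM(\theta(\xi_0)^{-1})$ uniformly in $t$. By Lemma~\ref{l:phi} it follows that $m_1\in\cM(\langle\xi_{\max}\rangle^M)$, so \eqref{quad} applies to $F_1$.

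The term $F_2$ only contains frequencies $\nu$ with $t\nu^\sigma\gtrsim1$. We use \eqref{l2y} for its first part, and \eqref{holder} with \eqref{l4} for the second. This gives
\[
\|F_2\|_{\Hs}\lesssim\sum_{t\nu^\sigma\gtrsim1}t^{-1}\nu^{-\sigma}AE\lesssim AE.
\]

\medskip

\textbf{C2. The cubic term.} For $\lambda_1\leq\lambda_2\leq\lambda_3$, let $\mathcal C_{\lambda_1\lambda_2\lambda_3}$ be the sum of the terms in $\mathcal C$ with inputs $u_{\lambda_1},u_{\lambda_2},u_{\lambda_3}$ in some order. We show that
\begin{equation}\label{cubic}
\|P_\nu\mathcal C_{\lambda_1\lambda_2\lambda_3}\|_{L^2}\lesssim\lambda_2\|u_{\lambda_1}\|_{L^2}\|u_{\lambda_2}\|_{L^\infty}\|u_{\lambda_3}\|_{L^\infty}.
\end{equation}
The point is that the factor on the right is $\lambda_2$ and not $\lambda_3$.

Suppose that $\lambda_3\lesssim\lambda_2$, or that the inner bilinear operator acts on $u_{\lambda_1}$ and $u_{\lambda_2}$. Then its output has dyadic frequency $\rho\lesssim\lambda_2$, and the derivative contributes a factor $\rho$. We apply \eqref{holder} twice and sum in $\rho$.

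There remain the terms with $\lambda_2\ll\lambda_3$ in which $u_{\lambda_3}$ is an inner argument. Denote the input frequencies by $\zeta_j$, with $|\zeta_j|\approx\lambda_j$, and set
\[
\Gamma(\zeta;\zeta_1,\zeta_2)=\zeta\big(c(\zeta,\zeta_2)a(\zeta_3,\zeta_1)-a(\zeta,\zeta_2)c(\zeta_3,\zeta_1)\big).
\]
Up to a constant, the sum of these terms has the trilinear symbol
\[
\Gamma(\zeta_3+\zeta_1;\zeta_1,\zeta_2)+\Gamma(\zeta_3+\zeta_2;\zeta_2,\zeta_1).
\]
Since $\Gamma(\zeta_3;\zeta_1,\zeta_2)$ is antisymmetric in $\zeta_1,\zeta_2$, this equals
\[
\int_0^1\zeta_1\partial_\zeta\Gamma(\zeta_3+s\zeta_1;\zeta_1,\zeta_2)+\zeta_2\partial_\zeta\Gamma(\zeta_3+s\zeta_2;\zeta_2,\zeta_1)\,ds.
\]
In each occurrence of $a$ and $c$ here, both the first argument and the sum of the arguments have size $\lambda_3$. As $a,c\in\cM(1)$, the last expression is $O(\lambda_2)$, and each $\zeta_j$ derivative costs at most $\lambda_j^{-1}$. After localization its kernel has $L^1$ norm $O(\lambda_2)$, and \eqref{cubic} follows.

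Summing \eqref{cubic} over $\nu\lesssim\lambda_3$ and then over the inputs, we get
\[
\|F_3\|_{\Hs}\lesssim tA^2E\sum_{\lambda_1\leq\lambda_2\leq\lambda_3}(\lambda_1/\lambda_3)^\sigma d_{\lambda_2}d_{\lambda_3}\lesssim AE.
\]
This completes the proof of \eqref{sources}.

\medskip

\textbf{D. Conclusion.} Let $\tilde E$ be defined as $E$, with $\Lambda u$ replaced by $w$. By \eqref{equiv}, $\tilde E\approx E$. Steps A and B, together with \eqref{w-eq}, \eqref{lin} and \eqref{sources}, give $\frac d{dt}\tilde E\lesssim A\tilde E$. Since $\int_0^tA\lesssim K\epsilon(1+\log\langle t\rangle)$, Gronwall's inequality yields \eqref{energy}.
\end{proof}

\section{Klainerman-Sobolev estimates}

The pointwise estimates in this section are purely linear. We will apply them to differences of profiles, which are small in $L^2$ but not in $X$. For this reason we keep track of the $L^2$ norm.

\begin{proposition}\label{p:ks}
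For $f\in X$ and $t>0$ we have
\begin{align}
\|S(t)f\|_Y&\lesssim t^{-\frac12}\langle t\rangle^{-\frac12}\|f\|_{L^2}^\kappa\|f\|_X^{1-\kappa},\label{ks}\\
\|\partial_x^kS(t)f\|_{L^\infty}&\lesssim t^{-\frac12}\|f\|_X,\qquad0\leq k\leq3.\label{ks0}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $f\in\cS_0$ and $\|f\|_X=1$. Then
\begin{equation}\label{pieces}
\|f_\lambda\|_{L^2}\lesssim\min\{\lambda^\sigma,\lambda^{-N}\},\qquad\|Rf_\lambda\|_{L^2}\lesssim\lambda^\sigma,\qquad\|y^2f_\lambda\|_{L^2}\lesssim\lambda^{-1}.
\end{equation}
Let $\tilde f(\xi,y)$ be the Fourier transform of $f$ in $x$, and define
\[
\mathcal F_tf(\xi,v)=|\xi|^{\frac12}\int e^{-i\xi vy+i\xi y^2/4t}\tilde f(\xi,y)\,dy.
\]
Up to a constant factor, $\mathcal F_t$ is an isometry of $L^2(\R^2)$. Differentiating and integrating by parts in $y$, we find
\begin{equation}\label{intertwine}
\partial_v^2\mathcal F_tf=\mathcal F_t(y^2\partial_x^2f),\qquad
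\xi\partial_\xi\mathcal F_tf=-\mathcal F_t\Big(Rf+\frac32f+\frac1{4t}y^2\partial_xf\Big).
\end{equation}
For fixed $\xi$, $S(t)$ is a Schr\"odinger flow in $y$. Setting $g=\mathcal F_tf_\lambda$, its explicit kernel gives
\begin{equation}\label{rep}
S(t)f_\lambda(x,y)=t^{-\frac12}\sum_\pm C_\pm\int_{\pm\xi>0}e^{i(z\xi+t\omega(\xi))}g(\xi,v)\,d\xi,\qquad z=x+\frac{y^2}{4t},\quad v=\frac y{2t},
\end{equation}
with absolute constants $C_\pm$.

\medskip

\textbf{A. Transverse dispersion.} We take absolute values in \eqref{rep} and in the definition of $\mathcal F_t$. We then use the inequality $\|h\|_{L^1_y}\lesssim\|h\|_{L^2_y}^{3/4}\|y^2h\|_{L^2_y}^{1/4}$, H\"older's inequality in $\xi$, and \eqref{pieces}. This yields
\begin{equation}\label{ksA}
\lambda\|S(t)f_\lambda\|_{L^\infty}\lesssim t^{-\frac12}\lambda^{\frac74}\|f_\lambda\|_{L^2}^{\frac34}\lesssim t^{-\frac12}\lambda^{\frac74+\frac\sigma2}\|f_\lambda\|_{L^2}^{\frac14}.
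\end{equation}
Summing the first inequality in $\lambda$ proves \eqref{ks0}.

\medskip

\textbf{B. Longitudinal dispersion.} We claim that for $t\geq1$
\begin{equation}\label{ksB}
\lambda\|S(t)f_\lambda\|_{L^\infty}\lesssim t^{-1}|\omega''(\lambda)|^{-\frac12}\lambda^{\frac34+\frac\sigma2}\|f_\lambda\|_{L^2}^{\frac14}.
\end{equation}
If $t\lambda^\sigma\leq1$, then $\lambda\leq1$ and $t^{\frac12}\lambda\leq\lambda^{1-\frac\sigma2}\lesssim|\omega''(\lambda)|^{-\frac12}$, since $\sigma<1+\alpha$. In this case \eqref{ksB} follows from \eqref{ksA}.

Suppose now that $t\lambda^\sigma\geq1$. By van der Corput's lemma, the kernel of $e^{it\omega(D_x)}$ localized to $\pm\xi\approx\lambda$ is $O(|t\omega''(\lambda)|^{-\frac12})$. Let $\hat g$ be the Fourier transform of $g$ in both variables. Then \eqref{rep} gives
\[
\|S(t)f_\lambda\|_{L^\infty}\lesssim t^{-1}|\omega''(\lambda)|^{-\frac12}\|\hat g\|_{L^1}.
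\]
The function $(1+s_1^2+s_2^4)^{-1}$ is integrable on $\R^2$. By the Cauchy-Schwarz inequality and scaling in each variable, it follows that
\[
\|\hat g\|_{L^1}\lesssim\|g\|_{L^2}^{\frac14}\|\partial_\xi g\|_{L^2}^{\frac12}\|\partial_v^2g\|_{L^2}^{\frac14}.
\]
By \eqref{pieces}, \eqref{intertwine} and $t^{-1}\leq\lambda^\sigma$, we have $\|\partial_\xi g\|_{L^2}\lesssim\lambda^{\sigma-1}$ and $\|\partial_v^2g\|_{L^2}\lesssim\lambda$. This proves \eqref{ksB}.

\medskip

\textbf{C. The frequency weights.} We use \eqref{ksA} for $t\leq1$ and \eqref{ksB} for $t\geq1$. If $\lambda\leq1$, then $\|f_\lambda\|_{L^2}^{1/4}\lesssim\lambda^{\frac\sigma4-\kappa}\|f\|_{L^2}^\kappa$. The resulting powers of $\lambda$ are
\[
\frac{7+3\sigma}4-\kappa\qquad\text{and}\qquad\frac{5+3\sigma-2\alpha}4-\kappa,
\]
and both are at least $\kappa$. If $\lambda\geq1$, then $\|f_\lambda\|_{L^2}^{1/4}\lesssim\lambda^{-\frac N8}\|f\|_{L^2}^\kappa$. By \eqref{M}, both powers of $\lambda$ are now at most $\frac M2+\frac54-\frac N8=-M-1$. This gives \eqref{ks}.
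\end{proof}

\section{Uniform decay}

Propositions~\ref{p:energy} and~\ref{p:ks} recover the bootstrap assumption up to a factor $t^{C_0K\epsilon}$. To remove this loss we show that the profile varies little in $L^2$ on dyadic time intervals. Any fixed polynomial rate will do.

\begin{proposition}\label{p:increment}
Let $\gamma=\sigma/(2M+16)$. Under the hypotheses of Proposition~\ref{p:energy},
\begin{equation}\label{increment}
\|f(\tau')-f(\tau)\|_{L^2}\lesssim\epsilon\,\tau^{-\gamma+C_0K\epsilon},\qquad1\leq\tau\leq\tau'\leq\min\{2\tau,t_*\}.
\end{equation}
\end{proposition}

\begin{proof}
We use a one dimensional normal form, restricted to frequencies between $L^{-1}$ and $L$, where $L=\tau^{1/(M+8)}$. Set
\[
m=\frac{a\,a_L}{\Phi},\qquad u^\sharp=u+\frac i2\partial_xT_m(u,u).
\]
By \eqref{nf},
\begin{equation}\label{sharp}
\cL u^\sharp=-\frac12\partial_xT_{(1-a_L)a}(u,u)+\frac12\partial_xT_{m\Theta}(u,u)-\frac i2\partial_xT_m(\partial_xT_a(u,u),u).
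\end{equation}
Lemma~\ref{l:phi}, (H2) and \eqref{M} show that $m\in\cM(L^{M+5})$. On its support $|\xi_0/\xi_2|\lesssim L^2$, so \eqref{l2y} gives
\begin{equation}\label{crude}
\|\partial_xT_m(h,u)\|_{L^2}\lesssim L^{M+7}A\|h\|_{L^2}.
\end{equation}
On $[\tau,\tau']$ we have $A\leq\tau^{-1}=L^{-M-8}$. Hence $\|u^\sharp-u\|_{L^2}\lesssim L^{-1}E$.

We now estimate the right side of \eqref{sharp} in $L^2$. The first term is $O(L^{-\frac\sigma2}AE)$ by \eqref{tail}. For the second we use \eqref{null}, and bound its three terms by \eqref{l2y}, by \eqref{holder} with \eqref{l4}, and by \eqref{crude}. There are only $O(1+\log L)$ dyadic output frequencies, so the result is $O(\tau^{-1}L^{M+7}AE)$. The third term is $O(L^{M+7}A^2E)$, by \eqref{crude} and \eqref{l2y}. Altogether,
\[
\|\cL u^\sharp\|_{L^2}\lesssim\tau^{-1}L^{-\frac\sigma2}E.
\]
We integrate $\partial_t(S(-t)u^\sharp)=S(-t)\cL u^\sharp$ over $[\tau,\tau']$ and use \eqref{energy}. Since $L^{-\frac\sigma2}=\tau^{-\gamma}$, we obtain \eqref{increment}.
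\end{proof}

We can now close the bootstrap. Let $\delta=\gamma\kappa/2$ and assume that $C_0K\epsilon\leq\delta$. By \eqref{ks}, \eqref{energy} and \eqref{increment}, for $\tau,\tau'$ as above and every $t\geq1$ we have
\begin{equation}\label{key}
\|f(\tau')-f(\tau)\|_{L^2}+t\,\|S(t)(f(\tau')-f(\tau))\|_Y\lesssim\epsilon\,\tau^{-\delta}.
\end{equation}
For $1\leq t\leq t_*$ we write
\[
u(t)=S(t)f(1)+\sum_{1\leq2^j<t}S(t)\big(f(\min\{2^{j+1},t\})-f(2^j)\big).
\]
The first term is bounded by \eqref{ks} and \eqref{energy}, and the sum by \eqref{key}. For $t\leq1$ we use \eqref{ks} and \eqref{energy} directly. We conclude that
\[
A(t)\leq C_1\epsilon\,t^{-\frac12}\langle t\rangle^{-\frac12},\qquad0<t\leq t_*,
\]
with $C_1$ independent of $K$.

We choose $K=2C_1$, and then $\epsilon_0$ so that $K\epsilon_0\leq1$ and $C_0K\epsilon_0\leq\delta$. The function $t^{\frac12}\langle t\rangle^{\frac12}A(t)$ is continuous and vanishes at $t=0$. Hence \eqref{boot} holds throughout the forward lifespan of $u$. It makes $\int\|\Pi u\|_{L^\infty}dt$ finite on bounded intervals, so $u$ is global. Thus \eqref{boot}, \eqref{energy} and \eqref{key} hold for all positive times, uniformly in $n$.

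\section{Global solutions and scattering}\label{s:scatter}

Here we remove the truncation and complete the proof of Theorem~\ref{t:main}. By reversal it suffices to consider $t\geq0$.

\medskip

\textbf{A. Uniqueness.} Let $u,v\in C([0,t_*];L^2)$, with $u_x,v_x\in L^1L^\infty$, solve \eqref{kp} with source terms $r_u,r_v\in L^1L^2$. Then $uu_x,vv_x\in L^1L^2$, and for almost every $t$
\[
\int(uu_x-vv_x)(u-v)\,dxdy=\frac14\int(u+v)_x(u-v)^2\,dxdy.
\]
Since $S(t)$ is unitary, Gronwall's inequality gives
\begin{equation}\label{diff}
\|u-v\|_{L^\infty L^2}\leq\big(\|u(0)-v(0)\|_{L^2}+\|r_u-r_v\|_{L^1L^2}\big)\exp\|(u+v)_x\|_{L^1L^\infty}.
\end{equation}
In particular, solutions are unique in this class.

\medskip

\textbf{B. Existence.} Choose $u_0^n\in\cS_0$ with $\|u_0^n\|_X\leq\epsilon$ and $u^n_0\to u_0$ in $X$. Let $u^n$ be the corresponding global solution of \eqref{trunc} with $a=a_n$. It solves \eqref{kp} with the source $\frac12\partial_xT_{1-a_n}(u^n,u^n)$, which tends to zero in $L^1_{loc}L^2$ by \eqref{tail}. By \eqref{diff}, $u^n$ converges in $L^2$, locally uniformly in time, to a function $u$.

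The bounds \eqref{boot}, \eqref{energy} and \eqref{key} pass to the limit, as does the conservation of the $L^2$ norm. This gives \eqref{main-energy} and \eqref{main-decay}. By interpolation $u^n_x\to u_x$ in $L^\infty_{loc}L^2$, and by \eqref{ks0} $u\in L^1_{loc}L^\infty$. Therefore
\[
u^nu^n_x-uu_x=(u^n-u)u^n_x+u(u^n-u)_x\to0\qquad\text{in }L^1_{loc}L^2,
\]
and $u$ solves \eqref{kp}.

\medskip

\textbf{C. Regularity.} If $u_0\in H^s$, we may also arrange that $u^n_0\to u_0$ in $H^s$. Set
\[
B=\sum_{k=0}^3\|\partial_x^ku^n\|_{L^\infty},\qquad E_1=\|u^n_y\|_{L^2_yH^2_x},\qquad E_2=\|u^n_{yy}\|_{L^2_yH^1_x}.
\]
By \eqref{ks0}, $B$ is locally integrable in time, uniformly in $n$. By Sobolev embedding, $\|u^n_y\|_{L^\infty}\lesssim(E_1E_2)^{\frac12}$. Differentiating \eqref{trunc} once and twice in $y$, we obtain the energy inequalities
\[
\frac d{dt}E_1\lesssim BE_1,\qquad\frac d{dt}E_2\lesssim BE_2+\|u^n_y\|_{L^\infty}E_1\lesssim BE_2+E_1^{\frac32}E_2^{\frac12}.
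\]
Thus $\nabla u^n$ is bounded in $L^1_{loc}L^\infty$. The standard $H^s$ energy estimate then bounds $u^n$, and hence $u$, in $L^\infty_{loc}H^s$.

\medskip

\textbf{D. Scattering.} By \eqref{key}, the profile $f(t)$ has a limit $u_+$ in $L^2$, and $\|u_+\|_{L^2}=\|u_0\|_{L^2}$. For $t\geq1$,
\[
S(t)u_+-u(t)=\sum_{j\geq0}S(t)\big(f(2^{j+1}t)-f(2^jt)\big).
\]
Summing \eqref{key} gives \eqref{main-scatter}. This completes the proof of Theorem~\ref{t:main}. \qed

\medskip

To see that the decay rate is sharp, let $u_0\neq0$ and choose $h\in\cS_0$ with $\langle u_+,h_x\rangle\neq0$. For $t\geq1$ we have
\[
\|S(t)h\|_{L^1}\lesssim\|h\|_{L^2}^{\frac12}\|(x^2+y^2)S(t)h\|_{L^2}^{\frac12}\lesssim_h t.
\]
Since $\langle u_x(t),S(t)h\rangle\to-\langle u_+,h_x\rangle$, it follows that $\liminf_{t\to\infty}t\|u_x(t)\|_{L^\infty}>0$.

\section{The model equations}\label{s:examples}

It remains to check (H1) and (H2) for the symbols in the introduction. The overall sign plays no role. For \eqref{fkp} we have $\omega''=\alpha(1+\alpha)\xi^{\alpha-1}$ when $\xi>0$, and both conditions are clear.

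The symbol \eqref{ilw}, and the symbol \eqref{whitham} with $\beta\neq\frac13$, are analytic at the origin with $\omega'''(0)\neq0$. So both conditions hold for small $\xi$, with $\alpha=2$. At infinity, $\omega''$ is a nonzero multiple of a power of $\xi$ plus a symbol of lower order. Thus we only need to show that $\omega''\neq0$ for $\xi>0$. For \eqref{ilw},
\[
\tfrac12\omega''\sinh^3\xi=(\sinh^2\xi+\xi^2)\cosh\xi-2\xi\sinh\xi>0.
\]

For \eqref{whitham}, consider $g=(Q\tanh\xi)^{\frac12}$ with $Q(\xi)>0$. Then
\begin{equation}\label{convex}
\frac{4g''}g=\frac{2Q''}Q-\frac4{\cosh^2\xi}-\Big(\frac{Q'}Q-\varrho\Big)^2,\qquad\varrho=\frac2{\sinh2\xi}\in(0,\xi^{-1}).
\end{equation}
For $Q=\xi$ this is negative, which settles the case $\beta=0$.

For $\beta>\frac13$ we write $\omega^2=g_1^2+(\beta-\frac13)g_2^2$, where $g_1$ and $g_2$ correspond to $Q=\xi+\frac13\xi^3$ and $Q=\xi^3$. By the Cauchy-Schwarz inequality,
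\[
\omega\omega''\geq g_1g_1''+(\beta-\tfrac13)g_2g_2''.
\]
Since $\cosh^2\xi\geq2\xi^2$, the identity \eqref{convex} gives $4g_2''/g_2\geq(12-2-9)\xi^{-2}>0$.

Finally we show that $g_1''\geq0$. Set $s=\xi^2$. As $\cosh^2\xi\geq1+s+\frac13s^2$, the first two terms in \eqref{convex} add up to at least
\[
\frac{12s(2+s)}{(3+s)(3+3s+s^2)}.
\]
Comparing power series gives $\frac{\sinh2\xi}{2\xi}\leq\frac{3+s}{3-s}$ for $s<3$. Hence $\xi\varrho\geq\frac{3-s}{3+s}$ for all $s>0$, and so
\[
0<\frac{Q'}Q-\varrho\leq\frac{\min\{4s,\,3(1+s)\}}{\xi(3+s)}.
\]
We use the first bound for $s\leq4$ and the second for $s\geq4$. The claim then reduces to $s^2\leq3s+6$ and to $s^4+5s^3\geq6s^2+27s+9$, which hold in these respective ranges.

\end{document}
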